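\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eH}{\epsilon_H}
\newcommand{\FTtwo}{F_{>2}(R)}

\title{Inflation with a graceful exit beyond Palatini quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study a single inflaton in Palatini $F(R)$ gravity of order higher than quadratic, without the slow-roll approximation. At large curvature these theories are thought to need a negative Jordan frame potential, and an extension to $F(R,X)$ in order to end inflation. We prove that neither is necessary. For regularly growing $F(R)$, the outcome is set by the large curvature limit $\sigma_\infty$ of $1-F'/(RF'')$. If $\sigma_\infty>1/3$, no potential gives a stable exit at large curvature. If $\sigma_\infty<1/3$, there is an attractor on which the inflaton climbs a \emph{positive} unbounded potential, with no pole, no ghost and a subluminal sound speed. Inflation can be arbitrarily long and is followed by a radiation-like era of the Einstein frame metric. This covers $R+\alpha R^n$ with $2<n<5/2$ and $R+\alpha R^2\ln(\alpha R)$, both previously discarded. The attractor has a universal strong coupling limit, where the spectral index, the sound speed and the non-Gaussianity do not depend on $F(R)$. A nearly quartic potential then gives $n_s\simeq0.974$ together with $c_s\simeq0.42$ and $f_{\rm NL}^{\rm equil}\simeq-1.2$.}

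\begin{document}
\maketitle

\section{Introduction}

An early phase of accelerated expansion \cite{Starobinsky,Guth,Linde,Albrecht} accounts for the flatness and homogeneity of the Universe and for the fluctuations seen in the cosmic microwave background (CMB). The data now discriminate sharply between its realizations. The combined CMB experiments give a spectral index $n_s=0.9682\pm0.0032$ and a tensor-to-scalar ratio $r<0.034$ \cite{Balkenhol}, while Planck and ACT together with baryon acoustic oscillations give $n_s=0.9743\pm0.0034$ \cite{ACT}.

These bounds exclude the simplest potentials in Einstein gravity and motivate non-minimal models. For such models it matters whether the connection is fixed to be the Levi-Civita one or is varied independently, as in the Palatini formulation (e.g. \cite{Bauer,Review} and refs. therein). A Palatini $F(R)$ term adds no propagating field. It instead turns the inflaton action into one with higher powers of the kinetic term \cite{Enckell,Afonso}.

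The quadratic case was solved in \cite{Enckell}, and a slow-roll method for a general $F(R)$ was given in \cite{DRT1}. Functions growing faster than $R^2$, denoted $\FTtwo$, were studied by Dioguardi, Racioppi and Tomberg in \cite{DRT2}. They found that slow-roll at large curvature requires a negative Jordan frame potential, and that it has a universal hilltop limit with $n_s\le1-2/N_e$ for $N_e$ e-folds. However, none of their examples has a graceful exit: either inflation never ends, or the equations of motion (EoMs) hit a pole first. Two remedies have been pursued since. The first moves the inflaton kinetic term $X$ inside $F$ \cite{DRT2,FRX}. With a specially built negative potential this reaches $n_s\simeq0.972$, and inflation is followed by kination \cite{Quint}. The second keeps the curvature low by means of a bounded potential, and agrees with the data only partially \cite{Natural}.

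The aim of this work is to solve the exit problem at large curvature within the original $\FTtwo$ action. We first prove that the failure seen in \cite{DRT2} holds for every potential and is a property of the slow-roll region of phase space. We then show that there is a second stable region, and we find the threshold on the growth of $F(R)$ below which it contains inflation with a graceful exit. The conclusions are opposite to the slow-roll ones. The potential must be positive, and the models that work are among those excluded in \cite{DRT2}. The new solutions have their own universal strong coupling limit, in which $n_s$ extends up to $1-1/N_e$.

Some ingredients have precedents. For $R+\alpha R^3$ with a quadratic potential, it was noticed in \cite{DRT1} that large field values require a minimum velocity and that many trajectories run to infinite curvature. The region beyond the pole was proposed for further study in \cite{DRT2}. Our solutions are a form of $k$-inflation \cite{kinflation,GM}. An inflaton that climbs its Jordan frame potential also occurs in hillclimbing inflation \cite{Hill1,Hill2}, where it is due to a vanishing conformal factor and the evolution is ordinary slow-roll.

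The plan of the article is the following. In Section \ref{sec:positive} we classify the stable solutions and prove the existence of the graceful exit. In Section \ref{sec:test} we compute the predictions for the three test functions of \cite{DRT2} and derive the universal limit. In Section \ref{sec:global} we prove the attractor property and follow the solutions after inflation. We conclude in Section \ref{sec:conclusions}.

\section{Palatini gravity and positive potentials}\label{sec:positive}

In Planck units and with a space-like signature, the action is
\be\label{eq:SJ}
S_J=\int\dd^4x\sqrt{-g_J}\left[\frac12F(R(\Gamma))-\frac12g_J^{\mu\nu}\partial_\mu\phi\partial_\nu\phi-V(\phi)\right].
\ee
With an auxiliary field $\zeta$, equal to $R$ on shell, and the metric $g_{E\,\mu\nu}=F'(\zeta)g_{J\,\mu\nu}$, it becomes \cite{DRT1}
\be\label{eq:SE}
S_E=\int\dd^4x\sqrt{-g_E}\left[\frac{R_E}{2}+P\right],\qquad
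P=\frac{K}{F'}-\frac{V}{F'^2}+\frac{F}{2F'^2}-\frac{\zeta}{2F'}\,,
\ee
where $K=-\frac12g_E^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$. The EoM of $\zeta$ is the constraint
\be\label{eq:constraint}
V(\phi)=G(\zeta)+\frac12KF'(\zeta)\,,\qquad G=\frac14\left(2F-\zeta F'\right).
\ee
For the models of \cite{DRT2}, $G$ is negative above its zero $\zeta_0$. If $K$ is neglected, this forces $V<0$. We keep $K$ throughout. As in \cite{DRT2}, the Universe is flat, homogeneous and expanding, and the time $t$, the scale factor $a$, the Hubble rate $H$ and $\eH=-\dot H/H^2$ refer to the Einstein frame.

It is convenient to describe $F$ through
\be\label{eq:defs}
\ell=\ln F'\,,\qquad U=\frac{\zeta}{4F'}\,,\qquad
\sigma=1-\frac{F'}{\zeta F''}\,,\qquad \nu=1-\frac{2F}{\zeta F'}\,.
\ee
Direct differentiation gives
\be\label{eq:identities}
\frac{\dd\ln\zeta}{\dd\ell}=1-\sigma\,,\qquad
\frac{\dd\ln U}{\dd\ell}=-\sigma\,,\qquad
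\frac{\dd\nu}{\dd\ell}=\sigma-(2-\sigma)\nu\,.
\ee
We assume that $F$ and $V$ are smooth, that $F/\zeta^2\to\infty$, and that $F'$, $F''$ and $\sigma$ are positive on a half-line $\zeta\ge\zeta_1>0$, where we work from now on. There $0<\sigma<1$, $\ell$ increases to infinity and $U$ decreases to zero.

The deviation of $F$ from a pure power is measured by
\be
\tau=\frac{\dd\ln\sigma}{\dd\ell}\,,\qquad
\mu=\frac1\sigma\frac{\dd\nu}{\dd\ell}=1-(2-\sigma)\frac\nu\sigma\,.
\ee
We call an $\FTtwo$ \emph{regular} if $\sigma$ has a limit $\sigma_\infty$ and $\tau\to0$ as $\zeta\to\infty$. All the examples of \cite{DRT2} are regular. The ratio $h=\nu/\sigma$ obeys the linear equation $\dd h/\dd\ell=1-(2-\sigma+\tau)h$, whose damping coefficient has a positive limit. Regularity therefore implies
\be\label{eq:hlimit}
\frac\nu\sigma\to\frac1{2-\sigma_\infty}\,,\qquad\mu\to0\,.
\ee

\subsection{Where inflation can end}\label{sec:regions}

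Let $x=\dot\phi^2/\zeta$. The constraint \eqref{eq:constraint} reads
\be\label{eq:V}
V=F'^2U\,(x-\nu)\,.
\ee
Since $P$ is stationary in $\zeta$, we have $P_K=1/F'$. Inserting \eqref{eq:V} in the pressure $P$ and in the energy density $\rho=2KP_K-P$, we get
\be\label{eq:rhoP}
P=U(x-1)\,,\qquad \rho=3H^2=U(1+3x)\,,\qquad \eH=\frac{6x}{1+3x}\,.
\ee
Thus inflation ends at $x=1/3$ for any $F$ and $V$. Note also that $U\le\rho$ and that $\rho$ never increases, so a solution with $\rho<U(\zeta_1)$ cannot leave our half-line.

Using \eqref{eq:identities}, the differential of \eqref{eq:V} is
\be\label{eq:dV}
\dd V=F'^2U\left(E\,\dd\ell+\dd x\right),\qquad E\equiv(2-\sigma)x-\sigma\,.
\ee
At fixed $\phi$ we then have $\dd x=-E\,\dd\ell$, and
\be\label{eq:fixedphi}
\dd P=2U(\sigma-x)\,\dd\ell\,,\qquad
\dd\rho=2U(\sigma-3x)\,\dd\ell\,,\qquad
\dd\ln K=\frac{\sigma-x}{x}\,\dd\ell\,.
\ee
For $x\ne\sigma$ the constraint can be solved locally for $\zeta$, and \eqref{eq:SE} is a $P(K,\phi)$ theory. Its curvature perturbation $\mathcal R$ has the action $\int\dd^4x\,a^3\eH\,[\dot{\mathcal R}^2/c_s^2-(\partial_i\mathcal R)^2/a^2]$ with $c_s^2=P_K/\rho_K$ \cite{GM}, while the tensor modes are those of General Relativity. Eq. \eqref{eq:fixedphi} gives
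\be\label{eq:cs}
c_s^2=\frac{x-\sigma}{3x-\sigma}\,.
\ee
We call a solution \emph{stable} if $0<c_s^2<\infty$ at all times, so that it has neither ghost nor gradient instabilities. The phase space splits into three regions:
\begin{itemize}
\item[I.] $x<\sigma/3$. This region contains slow-roll and has $c_s\ge1$. Its boundary $x=\sigma/3$ is the pole found in \cite{DRT1,DRT2}.
\item[II.] $\sigma/3<x<\sigma$. Here $c_s^2<0$.
\item[III.] $x>\sigma$. Here $0<c_s^2<1/3$.
\end{itemize}
A stable solution stays either in region I or in region III. In region I,
\be\label{eq:nogo}
\eH<\frac{2\sigma}{1+\sigma}<1\,,
\ee
so inflation cannot end there, whatever $F$ and $V$ are. \emph{A stable solution that exits inflation must therefore lie in region III, with $\sigma<x<1/3$ while it inflates.} In particular, if $\sigma_\infty>1/3$ no potential gives a stable exit at large curvature.

By \eqref{eq:V}, region III is the set
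\be\label{eq:B}
V(\phi)>B(\zeta)\equiv F'^2U(\sigma-\nu)=\frac F2-\frac{F'^2}{4F''}\,.
\ee
For a regular $F$ with $\sigma_\infty<1$, eqs. \eqref{eq:identities} and \eqref{eq:hlimit} give $B\to+\infty$. \emph{A stable exit at large curvature thus requires a positive potential.} Moreover, $B'=F'^2F'''/(4F''^2)$, and $B(\zeta_0)>0$ because $\nu(\zeta_0)=0$. When $F'''\ge0$, as in all the examples of \cite{DRT2}, $B$ is then positive for all $\zeta\ge\zeta_0$. For the negative potentials used there, everything beyond the pole lies in the unstable region II.

\subsection{Exact equations of motion}

We now work in region III, where $E>0$, and take $V$, $V'$ and $\dot\phi$ positive. We write $D=\dd/\dd N$ with $N=\ln a$. The definition of $x$ and the continuity equation $D\rho=-12Ux$ give
\be\label{eq:Dell}
D\phi=\sqrt{2\eH F'}\,,\qquad D\ell=\frac{\eH}{2\sigma}\left(4+D\ln x\right).
\ee
As $\dot\phi\ne0$, the continuity equation is equivalent to the EoM of $\phi$. Inserting \eqref{eq:Dell} in \eqref{eq:dV} and using $3E+\sigma(1+3x)=2(3x-\sigma)$, we obtain
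\be\label{eq:theta}
D\ln x=\gamma\,(\theta-1)\,,\qquad
\gamma\equiv\frac{6E}{3x-\sigma}\,,\qquad
\theta\equiv\frac{\sigma\,V'(\phi)}{\sqrt{2\eH}\,E\,F'^{3/2}\,U}\,.
\ee
These equations are regular in all of region III, where $3(1-\sigma)<\gamma<4-2\sigma$.

The key step is to find the evolution of $s\equiv1-1/\theta<1$. We define the local exponent of the potential by
\be
\frac1{k(\phi)}=1-\frac{VV''}{V'^2}\,,
\ee
so that $k$ is the power of a monomial, and $1/k=0$ for an exponential. The logarithmic derivative of $\theta$ is
\be\label{eq:Dtheta0}
D\ln\theta=\tau D\ell+\Big(1-\frac1k\Big)D\ln V-\frac{D\ln x}{2(1+3x)}-\frac{DE}{E}-\Big(\frac32-\sigma\Big)D\ell\,.
\ee
From \eqref{eq:V}, \eqref{eq:dV}, \eqref{eq:Dell}, \eqref{eq:theta} and $E=(2-\sigma)(x-\nu)-\sigma\mu$, we have
\begin{align}
D\ln V&=\frac{2\eH\theta}{\sigma}\Big(2-\sigma-\frac{\sigma\mu}{x-\nu}\Big)\,,\\
DE&=(2-\sigma)\,x\,D\ln x-\sigma\tau(1+x)D\ell\,,\\
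D\ell&=\frac{2\eH\theta}{\sigma}-\frac xE\,D\ln x=\frac{\eH\theta}{2\sigma}\,(4-4s+\gamma s)\,.\label{eq:Dell2}
\end{align}
The terms of \eqref{eq:Dtheta0} proportional to $\tau$ add up to $2x\tau D\ell/E$, and for them we use the second form in \eqref{eq:Dell2}. In the last term of \eqref{eq:Dtheta0} we use the first form. The total coefficient of $D\ln x$ is then
\be
-\frac1{2(1+3x)}-\frac{x}{2E}=-\frac{(3x-\sigma)(1+x)}{2E(1+3x)}=-\frac{3-\eH}{\gamma}\,,
\ee
and all the other terms are proportional to $\eH\theta/\sigma$. Since $Ds=(D\ln\theta)/\theta$, we arrive at the exact system
\be\label{eq:system}
D\ln x=\gamma\,\frac{s}{1-s}\,,\qquad
Ds=b\,\frac{\eH}{\sigma}-(3-\eH)\,s\,,
\ee
where
\be\label{eq:b}
b=1-\frac{4-2\sigma}{k}+\Delta\,,\qquad
\Delta=\frac{x\tau}{E}\,(4-4s+\gamma s)-2\Big(1-\frac1k\Big)\frac{\sigma\mu}{x-\nu}\,.
\ee
Suppose that $\sigma\le1/3$ and $\nu\le2\sigma/3$. Then $E\ge2x/3$ and $x-\nu\ge\sigma/3$. For $s\ge0$ and $0\le1/k\le1$, this implies
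\be\label{eq:Delta}
|\Delta|\le6|\tau|+6|\mu|\,.
\ee

\subsection{Graceful exit}\label{sec:exit}

We can now prove our main result. \emph{Let $F$ be a regular $\FTtwo$ with $\sigma_\infty<1/3$. Suppose that for $\phi\ge\phi_1$ the potential satisfies}
\be\label{eq:Vcondition}
V>0\,,\qquad V'>0\,,\qquad 0\le\frac1{k(\phi)}\le\frac1{k_0}\,,\qquad k_0>4-2\sigma_\infty\,.
\ee
\emph{Then there is a non-empty open set of inflating initial conditions for which the solution is stable at all later times and $\eH$ increases monotonically to $2$.} In particular, inflation ends and never restarts.

Let $\bar\sigma(\zeta)$ be the supremum of $\sigma$ over $[\zeta,\infty)$. By regularity and \eqref{eq:hlimit}, we can increase $\zeta_1$ and find a constant $b_0>0$ such that, for $\zeta\ge\zeta_1$,
\be\label{eq:zeta1}
\bar\sigma<\frac13\,,\qquad 0\le\nu\le\frac{2\sigma}3\,,\qquad B>V(\phi_1)\,,\qquad
1-\frac{4-2\sigma}{k_0}-6|\tau|-6|\mu|\ge b_0\,.
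\ee
Condition \eqref{eq:Vcondition} gives $V'\ge cV^{1-1/k_0}$ for some $c>0$, so $V$ is unbounded. Each pair $(\zeta,x)$ in region III then fixes a unique $\phi>\phi_1$ through \eqref{eq:V}. Consider the open set
\be\label{eq:domain}
\mathcal D=\left\{\zeta>\zeta_1\,,\quad x>\bar\sigma(\zeta)\,,\quad s>0\right\},\qquad\dot\phi>0\,.
\ee

First, $\mathcal D$ contains inflating points. Fix $x$ between $\bar\sigma(\zeta_1)$ and $1/3$, and let $\zeta$ grow. Both $E$ and $x-\nu$ stay between positive constants, so
\be
\ln\theta\ge\ln\sigma+\Big(1-\frac1{k_0}\Big)\ln(F'^2U)-\ln(F'^{3/2}U)+\text{const}\,.
\ee
The $\ell$-derivative of the right-hand side is $\tau+\frac12[1-(4-2\sigma)/k_0]\ge b_0/2$. Hence $\theta>1$, i.e. $s>0$, for all large enough $\zeta$.

Second, solutions do not leave $\mathcal D$. Inside it, $x$ and $\zeta$ increase by \eqref{eq:system} and \eqref{eq:Dell}, which preserves the first two conditions in \eqref{eq:domain}. We also have $b\ge b_0$ by \eqref{eq:Delta}, and $\eH/\sigma>6/(1+3\sigma)>3$. Thus $Ds>3(b_0-s)$. Labelling initial values by $i$, we get
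\be\label{eq:growth}
s\ge s_0\equiv\min(s_i,b_0)>0\,,\qquad D\ln x\ge2s_0\,.
\ee

Third, $x\to\infty$ along the maximal solution. If $x$ were bounded, $N$ would be bounded by \eqref{eq:growth}. Since $D\ln\rho=-2\eH>-4$, $U=\rho/(1+3x)$ would stay away from zero and $\zeta$ would be bounded. Moreover $x-\sigma\ge x_i-\bar\sigma(\zeta_i)>0$. The solution would remain in a compact part of region III and could be continued to larger $N$, a contradiction. By \eqref{eq:rhoP} and \eqref{eq:cs}, $\eH\to2$ and $c_s^2\to1/3$, which completes the proof. Note that $U\to0$, so $\zeta$ and $\phi$ grow without bound.

The mechanism is visible in the EoM of the inflaton,
\be
\ddot\phi+(3-D\ell)H\dot\phi+\frac{V'}{F'}=0\,.
\ee
In $\mathcal D$ we have $D\ell>2\eH/\sigma>6$. The friction is negative and pushes $\phi$ up the potential, while the Einstein frame energy density decreases.

\emph{Inflation can also be arbitrarily long, for every regular $F$ with $\sigma_\infty<1/3$.} Indeed, choose $\zeta_i>\zeta_1$ and any smooth non-decreasing function $x(N)$, $N\ge0$, with $x(0)>\bar\sigma(\zeta_i)$. Define
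\be\label{eq:reconstruction}
U(\zeta(N))=U(\zeta_i)\,\frac{1+3x(0)}{1+3x(N)}\,e^{-2\int_0^N\eH\dd N}\,,\qquad
\phi(N)=\phi_i+\int_0^N\sqrt{2\eH F'}\,\dd N\,.
\ee
The first equation fixes an increasing $\zeta(N)$, because $U(\zeta)$ decreases to zero. As $\phi(N)$ is strictly increasing, \eqref{eq:V} defines a smooth potential $V(\phi)$, which is positive, increasing and unbounded. The constraint, Friedmann and continuity equations hold by construction, and $x>\sigma$ throughout. We may keep $x<1/3$ for any number of e-folds before letting it grow through $1/3$. By continuous dependence on the initial data, nearby solutions also inflate for that long and then exit.

\section{Test scenarios}\label{sec:test}

We take the three functions $F(R)$ of \cite{DRT2} and reverse the sign of their monomial potential,
\be
V(\phi)=+\lambda_k\phi^k\,,\qquad\phi>0\,.
\ee
At leading order in the variation of $H$, $\eH$ and $c_s$, the CMB observables are \cite{GM}
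\be\label{eq:observables}
A_s=\frac{H^2}{8\pi^2\eH c_s}\,,\qquad r=16\,\eH c_s\,,\qquad n_s=1-2\eH-D\ln(\eH c_s)\,.
\ee
They are evaluated at sound horizon exit, denoted by a star where needed, and $A_s\simeq2.1\cdot10^{-9}$ \cite{Planck}. We express the results through
\be
y=\frac x\sigma>1\,,\qquad c_s^2=\frac{y-1}{3y-1}\,.
\ee

\subsection{$F(R)=R+\alpha R^n$}\label{sec:Rn}

This function is regular for $n>2$, with
\be
\sigma=1-\frac1{(n-1)(1-e^{-\ell})}\,,\qquad\sigma_\infty=\frac{n-2}{n-1}\,.
\ee
Section \ref{sec:exit} gives a graceful exit for
\be\label{eq:window}
2<n<\frac52\,,\qquad k>k_n\equiv\frac{2n}{n-1}\,.
\ee
Since $k_n<4$, the quartic potential is always included. For $n>5/2$, the necessary condition $\sigma<1/3$ requires $F'<2(n-1)/(2n-5)$. As $F'(\zeta_0)=2(n-1)/(n-2)$, for $n\ge3$ this excludes the whole range $\zeta\ge\zeta_0$.

Because $D\ell>6$, the effect of the linear term in $F$ decays faster than $e^{-6N}$, and we drop it when computing the observables. Then $\sigma=\sigma_\infty$, $\Delta=0$ and $b=1-k_n/k$ is constant. For $k=k_n$, the system \eqref{eq:system} has exact power-law solutions with $s=0$ and constant $x$, and any other solution has $s\propto1/(a^3H)$.

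For $k>k_n$ we can bound the departure from slow variation explicitly. Define
\be
f=\frac{b\,\eH}{\sigma(3-\eH)}=\frac{2by}{1+x}\,,\qquad q=f\,\frac{1-s}{s}>0\,.
\ee
The system \eqref{eq:system} becomes
\be\label{eq:q}
D\ln x=\frac{\gamma f}{q}\,,\qquad
Dq=\frac{\gamma f}{1+x}-(3-\eH)(q+f)(q+f-1)\,.
\ee
During inflation $f$ increases, $\gamma\le4$ and $3-\eH\ge2$. At $q=1-f$ we have $Dq>0$. At $q=1+f$ we have $Dq\le4f-4f(1+2f)<0$. At $q=2$ we have $Dq\le4f-2(2+f)(1+f)<0$. Therefore a solution in the strip
\be\label{eq:strip}
|q-1|\le\min(f,1)
\ee
stays there until inflation ends. We compute the observables on these solutions, and show in Section \ref{sec:global} that nearby ones converge to them.

From \eqref{eq:q}, \eqref{eq:strip} and $\dd\ln x=(1+x)\,\dd\ln f\le\frac43\dd\ln f$, the number of e-folds is, for $f_*<1$,
\be\label{eq:Nexact}
N_e=\frac{\sigma}{12b}\int_{x_*}^{1/3}\frac{(1+x)(3x-\sigma)}{x^2E}\,\dd x+\delta N\,,\qquad
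|\delta N|\le\frac{4\,(1-\ln f_*)}{9\,(1-\sigma)}\,.
\ee
For $x_*\ll1$, up to $\delta N$ and a relative correction of order $x_*\ln x_*$, this is
\be\label{eq:Ne}
N_e\simeq\frac{J(y)}{12b}\,,\qquad
J(y)=\int_y^\infty\frac{3u-1}{u^2(2u-1)}\,\dd u=\frac1y+\ln\frac{2y}{2y-1}\,.
\ee
Since $3/2<yJ<1.7$, we have $f_*\approx1/(4N_e)$. For $N_e\simeq55$, $q_*$ then equals $1$ to within about $0.5\%$, and $|\delta N|<3$.

Setting $q=1$, we have $D\ln y\simeq12b\,y(2y-1)/(3y-1)$. Using also $D\ln c_s=y\,D\ln y/[(y-1)(3y-1)]$, the observables \eqref{eq:observables} become
\begin{align}
A_s&\simeq\frac{U}{144\pi^2\sigma\,y\,c_s}\,,\label{eq:As}\\
r&\simeq96\,\sigma\,y\,c_s\simeq\frac1{6\pi^2A_sF''(\zeta_*)}\,,\label{eq:r}\\
n_s&\simeq1-\frac r{8c_s}-\frac{C(y)}{N_e}\,,\qquad
C(y)=J(y)\,\frac{y(2y-1)(3y^2-3y+1)}{(y-1)(3y-1)^2}\,.\label{eq:ns}
\end{align}
For instance, $n-2=10^{-4}$, $y=2$ and $N_e=55$ correspond to $k\simeq4.0046$, $r\simeq0.009$ and $n_s\simeq0.9735$. Although the exit occurs in the whole range \eqref{eq:window}, the observed $r$ and $n_s$ require $n-2\lesssim10^{-3}$.

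\subsection{$F(R)=\frac1\alpha e^{\alpha R}$}

Here $\sigma=1-1/(\alpha\zeta)$, which is at least $1/2$ for $\zeta\ge\zeta_0=2/\alpha$. The bound \eqref{eq:nogo} becomes $(2\alpha\zeta-2)/(2\alpha\zeta-1)$, in agreement with the value of $\eH$ at the pole computed in \cite{DRT2}. Region III has $\eH>6/5$ and contains no inflation. No choice of potential gives this model a stable exit at $\zeta\ge\zeta_0$.

\subsection{$F(R)=R+\alpha R^2\ln(\alpha R)$}

With $L=\ln(\alpha\zeta)$ we find
\be
\sigma=\frac{2-e^{-L}}{2L+3}\,,\qquad U=\frac1{4\alpha\,(2L+1+e^{-L})}\,.
\ee
The function is regular with $\sigma_\infty=0$. Hence every monomial with $k>4$ gives a graceful exit, and so does the exponential potential $e^{\lambda\phi}$.

At large $L$ the quantities $\sigma$, $\tau$ and $\mu$ are all of order $1/L$. As we show next, eqs. \eqref{eq:Ne}--\eqref{eq:ns} then apply again, giving
\be
r\simeq\frac{96\,y\,c_s}{L_*}\,,\qquad
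\alpha\simeq\frac1{1152\pi^2A_s\,y\,c_s}\simeq\frac{4.2\cdot10^4}{y\,c_s}\,.
\ee
In this model the amplitude fixes $\alpha$, while $\lambda_k$ sets $L_*$ and thereby $r$.

\subsection{The universal strong coupling limit}\label{sec:universal}

By \eqref{eq:r}, sending the effective quadratic coupling $F''(\zeta_*)/2$ to infinity at fixed $A_s$ and $y$ means sending $\sigma$ to zero. We now prove that in this limit the evolution, including the time at which inflation ends, does not depend on $F$.

Fix $k>4$ and initial values $y_i>1$ and $0<s_i<1$ at $N=0$. Consider a sequence of regular functions $F$ and initial curvatures $\zeta_i$ such that $\sigma,\tau,\mu\to0$ uniformly on $\zeta\ge\zeta_i$, and $\bar\sigma(\zeta_i)/\sigma(\zeta_i)\to1$. Examples are $R+\alpha R^n$ with $n\to2$ at large enough $\zeta_i$, and the logarithmic model with $L\to\infty$. The value $s_i$ can always be arranged, because $\theta\propto\lambda_k^{1/k}$ at fixed $\zeta$ and $x$. Far enough along the sequence, \eqref{eq:zeta1} holds and the initial data lie in $\mathcal D$.

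We have $D\ln y=D\ln x-\tau D\ell$, and $D\ell$ is bounded on compact subsets of $y>1$, $0<s<1$. On such sets, by \eqref{eq:Delta}, the system \eqref{eq:system} converges uniformly to
\be\label{eq:limit}
D\ln y=\frac{6(2y-1)}{3y-1}\,\frac s{1-s}\,,\qquad Ds=6by-3s\,,\qquad b=1-\frac4k\,.
\ee

Let $[0,N_\infty)$ be the maximal interval of the solution of \eqref{eq:limit}. On it $s\ge\min(s_i,b)$, so $y$ grows at least exponentially. If $y$ were bounded, $N_\infty$ would be finite, and $s$ would tend to $1$ with a bounded derivative. The integral of $1/(1-s)$ would then diverge, and $y$ with it. So $y\to\infty$. As $s<1$, the second equation in \eqref{eq:limit} shows that $N_\infty$ is finite.

By Gronwall's inequality, the exact solutions converge to the limiting one on every closed subinterval of $[0,N_\infty)$. There $\eH\to0$, so inflation has not yet ended. Now take any $Y>3/b$ and the time at which the limiting solution reaches $y=Y$. Up to that time $\sigma$ changes by a factor that tends to $1$. Afterwards $x$ keeps growing and $\sigma\le\bar\sigma(\zeta_i)$, while $\eH\ge3x$ as long as inflation lasts. Far enough along the sequence we therefore have $Ds\ge2bY-3\ge bY$. Since $s<1$, inflation ends within a further $1/(bY)$ e-folds. As $Y$ is arbitrarily large, the duration of inflation converges to $N_\infty$, which proves the claim.

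The strip \eqref{eq:strip} and the bound on $\delta N$ hold for \eqref{eq:limit} as well, with $x=\sigma=\eH=0$ and $\ln y$ in place of $\ln x$. The universal predictions are thus
\be\label{eq:universal}
1-\frac4k\simeq\frac{J(y)}{12N_e}\,,\qquad
n_s\simeq1-\frac{C(y)}{N_e}\,,\qquad c_s^2=\frac{y-1}{3y-1}\,,\qquad r\to0\,.
\ee
The inequality $J>3/(2y)$ gives
\be
C(y)-1>\frac{3y^2+y-1}{2(y-1)(3y-1)^2}>0\,.
\ee
Moreover, $C\to1$ for $y\to\infty$ and $C\to\infty$ for $y\to1$. Hence $n_s$ fills the range below $1-1/N_e$. In contrast, the slow-roll limit of \cite{DRT2} gives $n_s\le1-2/N_e$, which is $0.964$ for $N_e=55$.

The non-Gaussianity is universal too. For a $P(K,\phi)$ theory, its leading amplitude in the equilateral configuration is \cite{Chen}
\be
f_{\rm NL}^{\rm equil}=-\frac{85}{324}\Big(\frac1{c_s^2}-1\Big)-\frac{10}{81}\frac{\lambda}{\Sigma}\,,\qquad
\frac\lambda\Sigma\equiv\frac{K^2P_{KK}+\frac23K^3P_{KKK}}{KP_K+2K^2P_{KK}}=\frac13\frac{\partial\ln\rho_K}{\partial\ln K}\,,
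\ee
with the sign convention of \cite{PlanckNG}. Here $\rho_K=1/(F'c_s^2)$. At fixed $\phi$, eqs. \eqref{eq:dV} and \eqref{eq:fixedphi} reduce in our limit to $\dd y=-(2y-1)\dd\ell$ and $\dd\ln K=-(1-1/y)\dd\ell$. Therefore
\be\label{eq:fNL}
f_{\rm NL}^{\rm equil}=-\frac{85\,y}{162\,(y-1)}-\frac{10\,y\,(3y^2-8y+3)}{243\,(y-1)^2(3y-1)}\,.
\ee
Finally, setting $\theta\simeq1$ and $k\simeq4$ in \eqref{eq:theta}, and using \eqref{eq:V} and \eqref{eq:As}, we get
\be\label{eq:lambda}
\frac{\phi^2}{F'}\simeq\frac{\sigma}{3y}\,,\qquad
\frac V{\phi^4}\simeq648\pi^2A_s\,c_s\,y^3(2y-1)\,.
\ee
Both $\phi$ and $\zeta$ become exponentially large. However, they stay small at the CMB scale in units of the Jordan frame Planck mass $\sqrt{F'}$, since $\phi^2/F'\ll1$ and $\zeta/F'=4U\ll1$.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$y$ & $k-4$ & $n_s$ & $c_s$ & $f_{\rm NL}^{\rm equil}$ & $V/\phi^4$\\
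\hline
$1.5$ & $6.5\cdot10^{-3}$ & $0.969$ & $0.38$ & $-1.4$ & $3.4\cdot10^{-5}$\\
$1.75$ & $5.5\cdot10^{-3}$ & $0.974$ & $0.42$ & $-1.2$ & $7.6\cdot10^{-5}$\\
$2$ & $4.8\cdot10^{-3}$ & $0.976$ & $0.45$ & $-1.0$ & $1.4\cdot10^{-4}$\\
$3$ & $3.1\cdot10^{-3}$ & $0.979$ & $0.50$ & $-0.8$ & $9.1\cdot10^{-4}$\\
\hline
\end{tabular}
\caption{The leading order formulas \eqref{eq:universal}, \eqref{eq:fNL} and \eqref{eq:lambda} evaluated at $N_e=55$.}
\label{tab:predictions}
\end{table}

Some reference values are listed in Table \ref{tab:predictions}. The first row is within $1\sigma$ of the CMB result \cite{Balkenhol}, and the second and third are within $1\sigma$ of \cite{ACT}. All of them respect the constraint $f_{\rm NL}^{\rm equil}=-26\pm47$ \cite{PlanckNG}.

\section{Global dynamics}\label{sec:global}

We first prove that the solutions are attractors. The argument is a nonlinear version of the Hamilton--Jacobi one of \cite{Salopek}. The momentum of the inflaton is $\Pi=\dot\phi/F'$, and along any solution $\dd H/\dd\phi=-\Pi/2$. Since $\rho=\Pi\dot\phi-P$, at fixed $\phi$ we also have $\dd\rho=\dot\phi\,\dd\Pi$.

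Under the conditions \eqref{eq:zeta1}, $\dd B/\dd\ell=F'^2U\sigma(1-\sigma+\tau)>0$. At fixed $\phi$, region III is then an interval in $\zeta$, on which $\rho$ and $\dot\phi$ both decrease by \eqref{eq:fixedphi}. Take two solutions in this region with $\dot\phi>0$ and $H_1(\phi)>H_2(\phi)$. Integrating $\dd\rho=\dot\phi\,\dd\Pi$ between them gives
\be
3\left(H_1^2-H_2^2\right)\le\dot\phi_1\,(\Pi_1-\Pi_2)=-2\dot\phi_1\,\frac{\dd(H_1-H_2)}{\dd\phi}\,.
\ee
In terms of $\delta=1-H_2/H_1<1$ and the e-folds $N_1$ of the first solution, this is
\be
\frac{\dd\ln\delta}{\dd N_1}\le-3+\epsilon_{H,1}+\frac32\,\delta\,.
\ee
Any difference thus decays exponentially while the first solution inflates. For small $\delta$ and $\eH$ the bound gives the rate $e^{-3N}$, as in ordinary slow-roll. A difference $\delta<2/3$ keeps decaying after inflation, because $\eH<2$.

Next we determine how long the solutions of Section \ref{sec:exit} exist. Eqs. \eqref{eq:V} and \eqref{eq:rhoP} give
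\be
\frac{\dot\phi^4}{V}=8\,\eH H^2\,\frac x{x-\nu}\,.
\ee
The last factor lies between $1$ and $3$, and $\eH$ lies between its initial value and $2$. So $\dot\phi\,V^{-1/4}$ is bounded above and below by positive multiples of $H^{1/2}$. Also $(H_i^{-1}+2t)^{-1}\le H\le H_i$, so the integral of $H^{1/2}$ over the life of the solution diverges exactly when that life is infinite. Since $\phi\to\infty$, \emph{the solution exists for all future times if and only if}
\be\label{eq:complete}
\int^\infty\frac{\dd\phi}{V^{1/4}}=\infty\,.
\ee
In that case $a$ keeps increasing, the Einstein frame metric is future geodesically complete, and $Ht\to1/2$.

Condition \eqref{eq:complete} holds for $R+\alpha R^n$ with $2<n<5/2$ and $k_n<k\le4$, in particular for $\lambda\phi^4$. A pure monomial with $k>4$ instead sends $\phi$ to infinity at a finite time after inflation. This is avoided by softening the potential beyond the end of inflation, which leaves the predictions unchanged. For $\sigma_\infty>0$ it is enough to let $k(\phi)$ decrease smoothly to the constant value $4$, as \eqref{eq:Vcondition} still holds. For $\sigma_\infty=0$, a complete solution is obtained by continuing $x(N)$ to all $N$ in \eqref{eq:reconstruction}.

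After inflation $P/\rho$ tends to $1/3$ from below. There is no kination, and hence none of the associated enhancement of gravitational waves that constrains the $F(R,X)$ models of \cite{Quint}.

Our analysis does not include matter, and this is a real limitation. As in \cite{DRT2,Quint}, $\zeta$ does not return to small values. Here $F'$ grows so fast that the Jordan frame scale factor $a/\sqrt{F'}$ decreases, as it does in anamorphic cosmology \cite{Anamorphic}. The causal structure is the same in both frames, and conformally invariant fields do not distinguish them. Massive fields do: if minimally coupled to $g_J$, their Einstein frame masses would fall as $1/\sqrt{F'}$. A realistic thermal history thus needs matter coupled to $g_E$, or a mechanism that stops the growth of $F'$. We have not constructed such a reheating stage.

\section{Conclusions}\label{sec:conclusions}

We studied the exact homogeneous dynamics of an inflaton in Palatini $\FTtwo$ gravity. At large curvature the phase space has two stable regions, separated by an unstable band. Inflation cannot end in the one that contains slow-roll, for any potential. For regular $F(R)$, the other one supports inflation with a graceful exit when $\sigma_\infty<1/3$, and does not when $\sigma_\infty>1/3$. We did not treat the borderline value. For $R+\alpha R^n$ the threshold is $n=5/2$, and $R+\alpha R^2\ln(\alpha R)$ lies on the viable side. The Jordan frame potential is positive, the solutions are subluminal attractors, and no $F(R,X)$ extension is needed.

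We also proved that these solutions have a universal strong coupling limit, which holds up to the actual end of inflation. In this limit $r$ is fixed by $F''$, while $n_s$, $c_s$ and $f_{\rm NL}^{\rm equil}$ depend only on $N_e$ and on the exponent of the potential. Agreement with the data requires a nearly scale invariant action: the local exponent of $F$ must be within about $10^{-3}$ of $2$, and that of $V$ within $10^{-2}$ of $4$. For a monomial potential, the measured $n_s$ then implies $c_s\approx0.4$ and $f_{\rm NL}^{\rm equil}\approx-1$, which distinguishes this scenario from the $F(R,X)$ models, where $c_s=1$. Whether these exponents can arise from quantum corrections, and how the Universe reheats, remain open.

\end{document}
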